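\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Minimizing the Number of Hamiltonian Subsets of a Digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If every vertex of a digraph has out-degree at least $d$, how few of its vertex sets can be spanned by a directed cycle? For undirected graphs, Koml\'os conjectured in 1981 that the complete graph is best, and Kim, Liu, Sharifzadeh and Staden proved this for large $d$. We solve the directed problem for every $d$: with single vertices counted as trivial cycles, the minimum is $2^{d+1}-1$, attained only by the complete digraph on $d+1$ vertices. If only sets of size at least two, or at least three, are counted, we show that the minimum is $(1-o(1))2^{d+1}$.
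\end{abstract}

\section{Introduction}

Let $D$ be a digraph. Call a non-empty set $C$ of its vertices \emph{Hamiltonian} if either $|C|=1$ or $C$ is the vertex set of a directed cycle, where cycles of length two are allowed. Write $h(D)$ for the number of Hamiltonian sets. We would like to know how small $h(D)$ can be when every vertex has out-degree at least $d$. The obvious candidate is the smallest such digraph, namely the complete digraph $\overleftrightarrow{K}_{d+1}$, in which all $2^{d+1}-1$ non-empty sets are Hamiltonian. Our main result says that nothing else does as well.

\begin{thm}\label{main}
Let $D$ be a digraph with minimum out-degree at least $d$. Then $h(D)\ge 2^{d+1}-1$, with equality if and only if $D$ is $\overleftrightarrow{K}_{d+1}$.
\end{thm}

This is a directed form of a conjecture of Koml\'os from 1981 (see \cite{klss}), which states that among graphs of minimum degree at least $d$ the complete graph $K_{d+1}$ has the fewest vertex sets spanned by a cycle. Tuza \cite{tuza} obtained a lower bound of order $2^{d/2}$, and Kim, Liu, Sharifzadeh and Staden \cite{klss} proved the conjecture for large $d$, even with average degree in place of minimum degree. Stronger bounds under further hypotheses were found by Cambie, Gao and Liu \cite{cgl} and by Liu, Niu, Wang and Yan \cite{lnwy}.

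All of this work concerns undirected graphs. The proof in \cite{klss} begins by passing to an expanding subgraph of nearly the same degree, and large out-degree gives much less structure than this. For example, Thomassen \cite{thomassen} constructed digraphs of arbitrarily large minimum out-degree that have no even cycle. (Average out-degree is of no use at all, as acyclic digraphs show.) We have not seen the directed question treated in print, and we know of no earlier exponential lower bound for it.

Koml\'os's conjecture counts only sets of size at least three, so it is natural to ask what happens when the smallest sets are discarded. There can be many of these, as the number of vertices is unrestricted. Our second result shows that they do not affect the asymptotic answer. Let $h_k(D)$ be the number of Hamiltonian sets of size at least $k$.

\begin{thm}\label{second}
Let $D$ be a digraph with minimum out-degree at least $d\ge 2$. Then
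$$h_2(D)\ge \Big(1-\frac{2}{d+1}\Big)2^{d+1}\qquad\text{and}\qquad h_3(D)\ge \big(1-O(d^{-1/2})\big)2^{d+1}.$$
\end{thm}

The complete digraph shows that both bounds are asymptotically sharp. We do not determine the exact minima of $h_2$ and $h_3$, and we return to them in the last section.

Our digraphs are finite and non-empty, with no loops or repeated arcs, although both $uv$ and $vu$ may be arcs. Paths and cycles in a digraph are directed. We write $N^+(v)$ for the set of out-neighbours of $v$, $N^+[v]$ for $N^+(v)\cup\{v\}$, and $D[S]$ for the subdigraph induced on $S$.

\section{Proofs of Results}

Here is the plan for Theorem \ref{main}. Choose a set $S$ of vertices uniformly at random, and follow a path in $D[S]$ until it gets stuck, at $x$ say. Closing the path at the earliest out-neighbour of $x$, if there is one, gives a Hamiltonian set $C\subset S$ that contains $N^+[x]\cap S$. For a given pair $(C,x)$ this has probability at most $2^{-d-1}$, so there must be about $2^{d+1}$ pairs. This step is in the spirit of Erd\H{o}s's lower bound for Property B \cite{erdos}.

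The difficulty is that one set $C$ may occur with many different vertices $x$. We deal with this by reordering the end of the path, using a directed version of P\'osa's rotations \cite{posa}, so that it finishes in a set $X_C\subset C$ fixed in advance. We will be able to choose $X_C$ so that only a factor of two is lost. We then win this factor back by showing that every $S$ gives rise to two pairs.

The choice of $X_C$ rests on a lemma about cyclic orders. Let $V$ be a finite non-empty cyclically ordered set, and let $\Rightarrow$ be any relation on pairs of distinct elements of $V$. Say that $v$ \emph{misses} $u$ if $u\ne v$ and $v\not\Rightarrow u$, and let $m(v)$ be the number of elements that $v$ misses. The \emph{cost} of a set $X\subset V$ is $\sum_{x\in X}2^{-m(x)}$. Let $R(v)$ consist of $v$ together with every $u$ for which there is a $p$ such that
$$v,p,u\ \text{are distinct and occur in this cyclic order, and}\ \ v\Rightarrow p\Rightarrow u.$$

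\begin{lem}\label{cyclic}
There is a set $X\subset V$ of cost at most $2$ that meets $R(v)$ for every $v\in V$.
\end{lem}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. Say that $X$ \emph{covers} $v$ if it meets $R(v)$. The induction hypothesis will be used in the following form.
\begin{quote}
$(*)$ If $N\subset V$ and every element of $N$ misses some element outside $N$, then there is a set $X_N\subset N$ of cost at most $1$ that covers every element of $N$.
\end{quote}
This is clear if $N$ is empty. Otherwise $N$ is a proper subset of $V$, and we apply the lemma to the order and relation induced on $N$. In passing back from $N$ to $V$ each $R(v)$ can only grow, while each $m(v)$ grows by at least one, so the cost is at least halved.

Call $v$ \emph{full} if $m(v)=0$. An element that is not full costs at most $1/2$. We use interval notation for the cyclic order, so that $(a,b)$ is the set of elements met strictly between $a$ and $b$ when going forwards from $a$.

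\medskip
\noindent\textbf{Case 1.} There are two full elements $a$ and $b$.

Let $N$ be the set of elements of $(a,b)$ that miss $b$. Put $X_1=X_N$ if $N$ is non-empty, and $X_1=\{b\}$ otherwise. Thus $X_1$ is a non-empty subset of $(a,b]$ of cost at most $1$. Define $X_2\subset (b,a]$ in the same way, with the roles of $a$ and $b$ exchanged, and let $X=X_1\cup X_2$.

By symmetry it is enough to cover each $v\in[a,b)$. If $v\in N$ then $X_1$ covers $v$. If not then $v\Rightarrow b$. Take any $u\in X_2$. Either $u=v$, or $v,b,u$ are distinct and in this cyclic order, in which case $b\Rightarrow u$ because $b$ is full. So $u\in R(v)$.

\medskip
For $u\in V$, let $p(u)$ be the first element $p$ with $p\Rightarrow u$ that is met when going backwards from $u$, if there is one.

\medskip
\noindent\textbf{Case 2.} For some $u$ that is not full, $p(u)$ is undefined or is not full.

If $p(u)$ is undefined then every other element misses $u$, and we take $X=X_{V\setminus\{u\}}\cup\{u\}$. Otherwise let $p=p(u)$, and let $N$ be the set of elements of $V\setminus\{p,u\}$ that miss $p$ or $u$. The set $X=X_N\cup\{p,u\}$ has cost at most $1+\frac12+\frac12$, and it covers $N\cup\{p,u\}$. Any other $v$ has $v\Rightarrow p$ and $v\Rightarrow u$. By the choice of $p$ we have $v\notin(p,u)$, so $v,p,u$ occur in this cyclic order. Hence $u\in R(v)$.

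\medskip
\noindent\textbf{Case 3.} Neither of the cases above holds.

Then there is exactly one full element $a$, and $p(u)=a$ for every $u\neq a$. List the other elements as $v_1,\dots,v_k$, going backwards from $a$. As $p(v_j)=a$, the element $v_i$ misses $v_j$ whenever $i>j$. So $m(v_i)\ge i-1$, and $m(v_i)\ge i$ if $v_i$ also misses $a$. Let
$$X=\{a,v_k\}\cup\{v_i: 1\le i<k,\ v_i\text{ misses }a\}.$$
The cost of $X$ is at most
$$1+2^{-(k-1)}+\sum_{i=1}^{k-1}2^{-i}=2.$$
If $v_i\notin X$ then $v_i\Rightarrow a\Rightarrow v_k$, and $v_i,a,v_k$ occur in this cyclic order. So $v_k\in R(v_i)$, and $X$ covers every element.
\end{proof}

We now translate this into a statement about paths. For a Hamiltonian set $C$ and a vertex $v\in C$, let $m_C(v)=|C\setminus N^+[v]|$.

\begin{lem}\label{ends}
Every Hamiltonian set $C$ has a subset $X_C$ with
\begin{equation}\label{cost}
\sum_{x\in X_C}2^{-m_C(x)}\le 2
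\end{equation}
such that, for each $y\in C$, some Hamilton path of $D[C]$ starts at $y$ and ends in $X_C$.
\end{lem}

\begin{proof}
We may assume that $|C|\ge2$. Order $C$ cyclically along a cycle that spans it, and write $v^+$ for the successor of $v$. For distinct $v,u\in C$ put $v\Rightarrow u$ if $u^+\in N^+[v]$. Since $u\mapsto u^+$ is a bijection of $C$ and $v^+\in N^+[v]$, we have $m(v)=m_C(v)$. Let $X_C$ be the set given by Lemma \ref{cyclic}.

Given $y\in C$, let $v$ be its predecessor. It is enough to show that every $u\in R(v)$ is the end of a Hamilton path of $D[C]$ starting at $y$. If $u=v$ we just follow the cycle. Otherwise there is a $p$ with $v\Rightarrow p\Rightarrow u$ such that the cycle, read from $y$, splits into three non-empty segments
$$y\dots p,\qquad p^+\dots u,\qquad u^+\dots v.$$
In particular $p^+\ne v$ and $u^+\ne p$, so $vp^+$ and $pu^+$ are arcs of $D$. Exchanging the last two segments gives the path
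$$y\dots p,\ u^+\dots v,\ p^+\dots u,$$
as required.
\end{proof}

Fix such a set $X_C$ for every Hamiltonian set $C$ of $D$. Given $S\subset V(D)$, a \emph{witness for $S$} is a pair $(C,x)$, with $C$ Hamiltonian and $x\in X_C$, such that
$$C\subset S\qquad\text{and}\qquad N^+(x)\cap S\subset C.$$
The next lemma produces witnesses, with some control over where they lie.

\begin{lem}\label{process}
Let $P$ be a path in $D[S]$ with last vertex $z$. Then there is a witness $(C,x)$ for $S$ such that $C$ contains either $z$ or a vertex outside $P$.
\end{lem}

\begin{proof}
We maintain a path $Q$ in $D[S]$ and a Hamiltonian set $T$ that is the vertex set of a final segment of $Q$. At the start $Q=P$ and $T=\{z\}$. At each step we first use Lemma \ref{ends} to reorder this final segment, keeping its first vertex in place, so that $Q$ ends at some $x\in X_T$. We then do the first of the following that applies.
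\begin{enumerate}
\item If $x$ has an out-neighbour $w\in S$ that is not on $Q$, we append $w$ to $Q$ and replace $T$ by $\{w\}$.
\item If $x$ has an out-neighbour $w$ that is on $Q$ but not in $T$, we replace $T$ by the vertex set of the segment of $Q$ from $w$ to $x$. This set properly contains $T$, and the arc $xw$ shows that it is Hamiltonian.
\item Otherwise $(T,x)$ is a witness for $S$, and we stop.
\end{enumerate}
The pair $(|V(Q)|,|T|)$ increases lexicographically at every step at which we do not stop, so the process terminates. At all times $T$ contains the vertex that was appended most recently, or contains $z$ if no vertex has been appended.
\end{proof}

We are now ready to count.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=|V(D)|$. For a Hamiltonian set $C$ put $\alpha_C=1$ if $|X_C|=1$, and $\alpha_C=1/2$ otherwise. By \eqref{cost} we have
\begin{equation}\label{load}
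\alpha_C\sum_{x\in X_C}2^{-m_C(x)}\le 1.
\end{equation}
Let $W(S)$ be the sum of $\alpha_C$ over all witnesses $(C,x)$ for $S$.

\medskip
\noindent\textbf{Claim.} If $S$ is non-empty then $W(S)\ge1$.

\medskip
\noindent\textit{Proof of Claim.} Applying Lemma \ref{process} to a one-vertex path gives a witness $(C,x)$. If there is no arc from $C$ to $S\setminus C$, then $(C,x')$ is a witness for every $x'\in X_C$, and so $W(S)\ge\alpha_C|X_C|\ge1$.

Otherwise let $wz$ be an arc with $w\in C$ and $z\in S\setminus C$. As $C$ is Hamiltonian, $D[C]$ has a Hamilton path ending at $w$. Append $z$ to this path and apply Lemma \ref{process}. We get a witness $(C',x')$ in which $C'$ contains a vertex outside $C$. So there are two different witnesses, each contributing at least $1/2$. This proves the claim.

\medskip
Now choose $S$ uniformly at random from all subsets of $V(D)$. For $x\in X_C$ we have
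\begin{equation}\label{size}
|C\cup N^+(x)|=|N^+[x]|+m_C(x)\ge d+1+m_C(x).
\end{equation}
The pair $(C,x)$ is a witness exactly when $S\cap(C\cup N^+(x))=C$, and by \eqref{size} this has probability at most $2^{-d-1-m_C(x)}$. So the claim and \eqref{load} give
\begin{equation}\label{expect}
1-2^{-n}\le \mathbb{E}\,W(S)\le 2^{-d-1}\sum_C\alpha_C\sum_{x\in X_C}2^{-m_C(x)}\le 2^{-d-1}h(D).
\end{equation}
That is, $h(D)\ge 2^{d+1}-2^{d+1-n}$. Certainly $n\ge d+1$. If $n=d+1$ then $D$ is complete and $h(D)=2^{d+1}-1$. If $n\ge d+2$ then $h(D)>2^{d+1}-1$.
\end{proof}

We turn to Theorem \ref{second}. We need to know that vertices and cycles of length two account for few of the Hamiltonian sets. For vertices this will follow from the next lemma.

\begin{lem}\label{ears}
If $D$ is strongly connected, with $n$ vertices and $e$ arcs, then $h_2(D)\ge (e-n+1)/2$.
\end{lem}

\begin{proof}
We grow a set $U$ with $D[U]$ strongly connected, starting from a single vertex. If $U\ne V(D)$, choose a shortest path $x_1\dots x_k$ outside $U$ such that $x_1$ has an in-neighbour in $U$ and $x_k$ has an out-neighbour in $U$. Such a path exists because $D$ is strongly connected. Put $U'=U\cup\{x_1,\dots,x_k\}$, so that $D[U']$ is strongly connected.

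By the minimality of $k$, the arcs of $D[U']$ that are not in $D[U]$ are the $k-1$ arcs of the path, some $a$ arcs from $U$ to $x_1$, some $b$ arcs from $x_k$ to $U$, and some $r$ arcs $x_jx_i$ with $i<j$. Each arc of the last kind gives its own Hamiltonian set $\{x_i,\dots,x_j\}$.

Next fix an out-neighbour $t\in U$ of $x_k$. For each in-neighbour $s\in U$ of $x_1$, a shortest path from $t$ to $s$ in $D[U]$ forms a cycle with $x_1\dots x_k$. The vertex set of this cycle determines $s$, as its vertex in $U$ that is furthest from $t$ in $D[U]$. So there are at least $a$ Hamiltonian subsets of $U'$ that meet both $U$ and $U'\setminus U$. By symmetry there are also at least $b$. Thus, in passing from $U$ to $U'$, the number of Hamiltonian sets of size at least two grows by at least
$$r+\max(a,b)\ge\frac{(r+a+b+k-1)-k}{2}.$$
The numerator is the number of new arcs minus the number of new vertices. Summing over all steps proves the lemma.
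\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Some strong component of $D$ has no arcs leaving it, and this component has minimum out-degree at least $d$. So we may assume that $D$ is strongly connected. Let $n=|V(D)|$, and write $h_k=h_k(D)$. As $D$ has at least $dn$ arcs, Lemma \ref{ears} gives
\begin{equation}\label{few}
n\le\frac{2h_2}{d-1}.
\end{equation}
If $D$ is not $\overleftrightarrow{K}_{d+1}$ then by Theorem \ref{main}
$$2^{d+1}\le h_2+n\le\frac{d+1}{d-1}\,h_2,$$
which is the first bound. If $D$ is $\overleftrightarrow{K}_{d+1}$ then $h_2=2^{d+1}-d-2$, and the bound holds because $(d+1)(d+2)\le 2^{d+2}$.

For the second bound, let $G$ be the undirected graph on $V(D)$ whose edges are the cycles of length two in $D$. It has $h_2-h_3$ edges, and the vertex set of any cycle of $G$ is counted by $h_3$. Delete the vertices of $G$ one at a time, always choosing an end of a longest path in the graph that remains. Suppose that the $i$th vertex has degree $\delta_i$ when it is deleted. Its remaining neighbours all lie on the path. Any two of them, with the segment between them, form a cycle through this vertex, and these cycles have different vertex sets. Sets found at different steps are also different, so $\sum_i\binom{\delta_i}{2}\le h_3$.

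Every integer $\delta\ge0$ satisfies $\delta\le 1+\sqrt{2\binom{\delta}{2}}$. So by the Cauchy--Schwarz inequality, \eqref{few} and $h_3\le h_2$,
$$h_2-h_3=\sum_i\delta_i\le n+\sqrt{2nh_3}\le\Big(\frac{2}{d-1}+\frac{2}{\sqrt{d-1}}\Big)h_2.$$
The second bound now follows from the first.
\end{proof}

\section{Related results}

The complete digraph remains best if larger Hamiltonian sets are given exponentially larger weights.

\begin{prop}
Let $D$ have minimum out-degree at least $d$, and let $\lambda\ge1$. Then
$$\sum_{C}\lambda^{|C|}\ge(1+\lambda)^{d+1}-1,$$
where the sum is over the Hamiltonian sets of $D$.
\end{prop}

\begin{proof}
Let $q=1/(1+\lambda)\le 1/2$, and put each of the $n$ vertices into $S$ independently with probability $1-q=\lambda q$. By \eqref{size}, a pair $(C,x)$ with $x\in X_C$ is a witness with probability
$$\lambda^{|C|}q^{|C\cup N^+(x)|}\le\lambda^{|C|}q^{d+1}2^{-m_C(x)}.$$
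As in \eqref{expect} we get $1-q^n\le q^{d+1}\sum_C\lambda^{|C|}$. Since $n\ge d+1$, the result follows.
\end{proof}

For oriented graphs, that is, digraphs with no cycle of length two, there is enough room to discard the single vertices at no loss.

\begin{prop}\label{oriented}
If $D$ is an oriented graph with minimum out-degree at least $d\ge9$, then $h_3(D)\ge2^{d+1}$.
\end{prop}

\begin{proof}
Again we may assume that $D$ is strongly connected, with $n$ vertices. Note that $n\ge 2d+1$ and $h_2(D)=h_3(D)$.

Let $C$ be a Hamiltonian set of size $k\ge3$. Extend $D[C]$ to a tournament, with in-degrees $s_1\le\dots\le s_k$. The in-degree of $x$ is at most $m_C(x)$. The tournament is strongly connected, so $s_1+\dots+s_j\ge\binom j2+1$ for $1\le j<k$, while $s_1+\dots+s_k=\binom k2$. Thus $(s_1,\dots,s_k)$ is majorized by the sequence obtained from $1,2,\dots,k-2$ by adding one more term $1$ and one more term $k-2$. By convexity,
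$$\sum_{x\in C}2^{-m_C(x)}\le\frac12+\sum_{i=1}^{k-2}2^{-i}+2^{-(k-2)}=\frac32.$$
We may therefore take $X_C=C$ for every Hamiltonian set $C$. Then \eqref{expect} and \eqref{few} give
$$2^{d+1}-1<2^{d+1}(1-2^{-n})\le n+\frac34h_3(D)\le\Big(\frac{2}{d-1}+\frac34\Big)h_3(D)\le h_3(D),$$
as required.
\end{proof}

We end with the exact form of Theorem \ref{second}, which we have not been able to prove. Its case $k=3$, restricted to digraphs in which every arc lies in a cycle of length two, is Koml\'os's conjecture for all $d$. By Proposition \ref{oriented} it holds for oriented graphs when $d\ge9$.

\begin{conj}
Let $k\in\{2,3\}$, and let $D$ be a digraph with minimum out-degree at least $d$. Then $h_k(D)\ge h_k(\overleftrightarrow{K}_{d+1})$.
\end{conj}

\begin{thebibliography}{9}

\bibitem{cgl}
S. Cambie, J. Gao and H. Liu, Many Hamiltonian subsets in large graphs with given density, \emph{Combin. Probab. Comput.} 33 (2024), 110--120.

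\bibitem{erdos}
P. Erd\H{o}s, On a combinatorial problem, \emph{Nordisk Mat. Tidskr.} 11 (1963), 5--10.

\bibitem{klss}
J. Kim, H. Liu, M. Sharifzadeh and K. Staden, Proof of Koml\'os's conjecture on Hamiltonian subsets, \emph{Proc. Lond. Math. Soc.} 115 (2017), 974--1013.

\bibitem{lnwy}
H. Liu, M. Niu, L. Wang and Z. Yan, Tight staircase bounds for cyclic subsets below Dirac's threshold, arXiv:2607.06551 (2026).

\bibitem{posa}
L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{thomassen}
C. Thomassen, Even cycles in directed graphs, \emph{European J. Combin.} 6 (1985), 85--89.

\bibitem{tuza}
Zs. Tuza, Exponentially many distinguishable cycles in graphs, \emph{J. Combin. Inform. System Sci.} 15 (1990), 281--285.

\end{thebibliography}

\end{document}
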